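\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}

\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\CB}{\mathfrak{CB}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\hz}{\hat{\zeta}}
\DeclareMathOperator{\osc}{osc}

\title{On the exact range of consistency of the checkerboard estimator of a multivariate dependence measure}
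\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The copula-based measure $\zeta^1(\bX,Y)$ of the dependence of a random variable $Y$ on a $d$-dimensional random vector $\bX$ is estimated by aggregating the empirical copula of $n$ observations to a checkerboard of resolution $N$. Griessenberger, Junker and Trutschnig proved strong consistency for continuous distributions and $N=\lfloor n^s\rfloor$ with $0<s<1/(2d)$, and conjectured it for $0<s<1/d$. For every distribution, with or without ties, we characterize all sequences of resolutions, data-driven ones included, for which the estimator is consistent. In particular, it is strongly consistent for all distributions if and only if $N\to\infty$ and $N^d/n\to0$, and in this case the checkerboard itself converges with respect to $D_1$. We also find the limit at $s=1/d$ and the exact order of the worst-case error over H\"older classes. The exponent $s=1/(d+1)$, conjectured to be optimal, is so only for smoothness $1/2$. A data-driven resolution attains the best exponent of convergence without knowledge of the smoothness.
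\end{abstract}

\section{Introduction}

Suppose that $\bX=(X_1,\ldots,X_d)$ is a random vector, that $Y$ is a random variable, and that $n$ independent copies of $(\bX,Y)$ have been observed. The measure $\zeta^1(\bX,Y)$ was introduced for $d=1$ by Trutschnig \cite{T11} and for general $d$ by Griessenberger, Junker and Trutschnig \cite{GJT}. It is three times the mean $L^1$-distance, on the copula scale, between the conditional and the unconditional distribution function of $Y$. For continuous distributions it equals $0$ exactly under independence and $1$ exactly when $Y$ is a function of $\bX$. Its $L^2$-counterpart is the coefficient studied in \cite{AC,Ch}.

The checkerboard estimator $\hz_{n,N}$ evaluates $\zeta^1$ at the empirical copula aggregated to a grid with $N$ intervals per axis. By \cite[Theorem 6.4]{GJT} it is strongly consistent if the distribution is continuous and $N=\lfloor n^s\rfloor$ with $0<s<\frac1{2d}$. Three questions are left open in \cite[Remark 6.5 and Section 7]{GJT}:
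\begin{enumerate}
\item[(R)] Does consistency hold for all $0<s<\frac1d$ (range)?
\item[(T)] What remains true for discrete and mixed distributions (ties)?
\item[(O)] Is $s=\frac1{d+1}$ the best choice (optimality)?
\end{enumerate}
Affirmative answers to (R) and (O) are conjectured there. The value $\frac1{d+1}$, which the R-package \textit{qmd} uses, lies outside the proven range for every $d$.

For $d=1$ and $s<\frac12$, convergence of the empirical checkerboard in the metric $D_1$ underlying $\zeta^1$ goes back to \cite{JGT}. The later work we know of concerns this bivariate case. Other functionals are treated in \cite{ALFT}, and uniform convergence to a continuous Markov kernel in \cite{ST}, again for $s<\frac12$. Ansari and Wiesel \cite{AW} obtained the rate $n^{-1/3}$ for Lipschitz kernels.

That $o(n)$ cells should suffice is suggested by the theory of histogram estimators \cite{GKKW}, which covers data-dependent partitions \cite{LN,No}. For continuous margins our sufficiency result is close in spirit to that theory, and we borrow two of its tools, approximation by continuous functions and the bounded differences inequality. A converse for a fixed distribution needs other arguments. One has to show that the errors in the cells do not cancel in the scalar $\hz_{n,N}$, and one has to compare the rank grid with the true grid although, for $N\gg\sqrt n$, the two are many cells apart.

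Our main result (Theorem \ref{thm:main}) decides consistency for every distribution and every sequence of resolutions. For continuous margins and $N\to\infty$ it reads
\begin{equation}\label{eq:intro}
\hz_{n,N}\to\zeta^1(\bX,Y)\ \text{ a.s.}\quad\Longleftrightarrow\quad \sum_{Q}\min\Big\{\nu(Q),\frac1n\Big\}\to0 .
\end{equation}
Here $Q$ runs through the $N^d$ cells, and $\nu(Q)$ is the probability that $\bX$ falls into $Q$ on the copula scale and takes a value which does not determine $Y$. It follows that the estimator is strongly consistent for all distributions if and only if
\[
N\to\infty\quad\text{and}\quad N^d/n\to0 .
\]
This proves conjecture (R), shows that it is sharp, and removes the continuity assumption. Under the same conditions we obtain $D_1$-convergence of the checkerboard itself, which for $d\geq2$ was not established in \cite{GJT} for any $s$. To complete the answer to (T) we verify the normalization proposed there for tied data. Conjecture (O) is informal, and we read it as a statement about worst-case errors. For Markov kernels that are H\"older continuous of order $\alpha\le1$ the best exponent is $s=\frac1{d+2\alpha}$, so in this sense (O) holds for $\alpha=\frac12$ only.

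Section 2 fixes the notation, and Section 3 writes the estimator in terms of local averages. The criterion is proved in Section 4. Section 5 deals with $D_1$-convergence, the full range, its endpoint and ties, and Section 6 with the choice of the resolution. Three more technical proofs are given in Appendix \ref{app}.

\section{Notation and preliminaries}

We write $\rho=d+1$ and $\I=[0,1]$. Furthermore, $\lambda^d$ is Lebesgue measure, $|\cdot|$ the maximum norm on $\R^d$, and $\|\cdot\|$ the norm of $L^1=L^1(\I)$. The $L^1$-distance of two distribution functions on $\I$ equals that of their quantile functions. It is at most $\E|Z-Z'|$ for any $Z,Z'$ having these distribution functions.

For a $\rho$-dimensional copula $C$ let $\mu_C$ be its measure, $C^j$ the marginal copula of the first $j$ coordinates, and $K_C$ the Markov kernel of the last coordinate given the others. The product copula is $\Pi_\rho$. Define $\theta_C(\bu)\in L^1$ by $\theta_C(\bu)(v)=K_C(\bu,[0,v])-v$. The inverse Rosenblatt transformation $\Psi_C(t_1,\ldots,t_d)=(z_1,\ldots,z_d)$ is obtained by setting $z_1=t_1$ and letting $z_{j+1}$ be the $t_{j+1}$-quantile of $K_{C^{j+1}}(z_1,\ldots,z_j,\cdot)$. It maps $\lambda^d$ to $\mu_{C^d}$. By \cite[Lemmas 3.3 and 5.1]{GJT}, the pseudometric $D_1$ and the measure $\zeta^1$ are given by
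\[
D_1(B,C)=\int_{\I^d}\|\theta_B\circ\Psi_B-\theta_C\circ\Psi_C\|\,d\lambda^d,\qquad
\zeta^1(C)=3D_1(C,\Pi_\rho)=3\int_{\I^d}\|\theta_C\|\,d\mu_{C^d}.
\]
Let $\cQ_N$ be the family of the $N^d$ \emph{cells} $\prod_{j=1}^d(\frac{i_j-1}N,\frac{i_j}N]$. The checkerboard approximation $\CB_N(C)$ spreads the $\mu_C$-mass of each cube $Q\times(\frac{i-1}N,\frac iN]$, $Q\in\cQ_N$, uniformly over that cube.

Unless stated otherwise, $(\bX,Y)$ is an arbitrary random vector with margins $F_1,\ldots,F_d,G$. For a distribution function $F$ and $r\in\I$ put $F^r(x)=(1-r)F(x-)+rF(x)$, and write $\bF^{\br}(\bx)=(F_j^{r_j}(x_j))_{j\le d}$. Let $(\boldsymbol R,R')$ be uniform on $\I^\rho$ and independent of $(\bX,Y)$. Then
\[
(\bU,V)=\big(\bF^{\boldsymbol R}(\bX),G^{R'}(Y)\big)
\]
has uniform margins, and the quantile functions recover $\bX$ from $\bU$ and $Y$ from $V$ almost surely \cite{Ru}. Its distribution function $A$ is the multilinear copula of $(\bX,Y)$, see \cite{GNR}. For continuous margins $A$ is the unique copula. We fix a regular conditional distribution $K$ of $Y$ given $\bX$ and define the Borel set
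\[
S=\{\bx\in\R^d: K(\bx,\cdot)\text{ is not a point mass}\}.
\]
Thus $Y$ is a function of $\bX$ if and only if $\PP(\bX\in S)=0$.

Let $(\bX_k,Y_k)_{k\ge1}$ be independent copies of $(\bX,Y)$, with $\bX_k=(X_{k1},\ldots,X_{kd})$. The empirical distribution of the first $n$ copies has margins $F_{n,j},G_n$ and multilinear copula $\hat A_n$. We study
\[
\hat A_{n,N}=\CB_N(\hat A_n),\qquad \hz_{n,N}=\zeta^1(\hat A_{n,N}).
\]
The symbol $\E'$ denotes expectation given the $\bX_k$, under which the $Y_k$ are independent with laws $K(\bX_k,\cdot)$. By $n,N\to\infty$ we mean $\min\{n,N\}\to\infty$.

We use two standard inequalities. If a function $Z$ of $n$ independent variables changes by at most $1/n$ when one variable is altered, then each of the events $\pm(Z-\E Z)>t$ has probability at most $e^{-2nt^2}$ (McDiarmid \cite{McD}). Moreover, $\Delta_n=\sup|G_n-G|$ satisfies $\PP(\Delta_n>t)\le2e^{-2nt^2}$ (Massart \cite{Ma}), so that $\E\Delta_n\le2/\sqrt n$.

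\section{Empirical checkerboards as local averages}

For uniform $\br$ the point $\bF_n^{\br}(\bX_k)$ is uniform on the \emph{rank box} $\prod_j(F_{n,j}(X_{kj}-),F_{n,j}(X_{kj})]$. Let $w_{kQ}$ be the proportion of this box that lies in $Q\in\cQ_N$, and put $n_Q=\sum_{k\le n}w_{kQ}$. The weights satisfy $\sum_Qw_{kQ}=1$ and do not depend on the $Y_k$. For elements $z_1,\ldots,z_n$ of a normed space and a Borel set $B\subseteq\R^d$ define
\[
T(z)=\frac1n\sum_Q\Big\|\sum_kw_{kQ}z_k\Big\|,\qquad
\sigma_{n,N}(B)=\frac1n\sum_Q\Big(\sum_{k:\bX_k\in B}w_{kQ}^2\Big)^{1/2}.
\]
Then $T$ is a seminorm, depending on $n$ and $N$, with $T(z)\le\frac1n\sum_k\|z_k\|$. Since $w_{kQ}\le1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:sigma}
\sigma_{n,N}:=\sigma_{n,N}(\R^d)\le\min\big\{1,\sqrt{N^d/n}\big\}.
\end{equation}
Define $g(y),m(\bx)\in L^1$ by
\[
g(y)(v)=\lambda(\{r\in\I:G^r(y)\le v\})-v,\qquad m(\bx)=\int g(y)\,K(\bx,dy),
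\]
and note that $\|g(y)\|\le\frac12$. We write $g_k=g(Y_k)$, $m_k=m(\bX_k)$ and $\bar m_n=\frac1n\sum_k\|m_k\|$. The expressions $T(g)$, $T(m)$ and $T(g-m)$ refer to these sequences.

\begin{lem}\label{lem:rep}
We have $\theta_A(\bU)=m(\bX)$ a.s., hence $\zeta^1(A)=3\E\|m(\bX)\|$. Furthermore, $\hat A_{n,N}^d$ gives mass $n_Q/n$ to $Q$, and there are $\hat g_k\in L^1$ with $\|\hat g_k-g_k\|\le\Delta_n+\frac1{2N}$ such that $\theta_{\hat A_{n,N}}=n_Q^{-1}\sum_kw_{kQ}\hat g_k$ on every cell with $n_Q>0$. In particular,
\begin{equation}\label{eq:rep}
\big|\tfrac13\hz_{n,N}-T(g)\big|\le\Delta_n+\tfrac1{2N}.
\end{equation}
\end{lem}
\begin{proof}
We have $\PP(V\le v\mid\bX,\boldsymbol R)=m(\bX)(v)+v$. Since $\bU$ is a function of $(\bX,\boldsymbol R)$ and determines $\bX$, the first claim follows.

The measure of $\hat A_n$ is the average over $k$ of the product of the uniform law on the $k$-th rank box and the law of $G_n^{R'}(Y_k)$ given the sample. The operation $\CB_N$ acts on the two factors separately. It turns the first into the mixture of the uniform laws on the cells with weights $w_{kQ}$. Let $v\mapsto\hat g_k(v)+v$ be the distribution function obtained from the second. We have $|G_n^r-G^r|\le\Delta_n$, and redrawing a point uniformly within an interval of length $1/N$ moves it by at most $\frac1{2N}$ on average. This bounds $\|\hat g_k-g_k\|$. Finally, $\hz_{n,N}=3T(\hat g)$.
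\end{proof}

The next lemma controls the randomness of the responses at all resolutions at once.

\begin{lem}\label{lem:noise}
We have $\E'T(g-m)\le\frac12\sigma_{n,N}(S)$. For $z=g$ and for $z=g-m$, almost surely $\sup_{N\ge1}|T(z)-\E'T(z)|\to0$ as $n\to\infty$.
\end{lem}
\begin{proof}
The conditional variance of $g_k(v)$ is at most $\frac14$, and it vanishes if $\bX_k\notin S$. Bounding the first absolute moment of $\sum_kw_{kQ}(g_k-m_k)(v)$ by its standard deviation gives the first claim.

Altering one $Y_k$ changes $T(z)$ by at most $1/n$. McDiarmid's inequality, applied conditionally, a union bound and the Borel--Cantelli lemma prove the second claim for the supremum over $N\le n^2$. Now let $N\ge n^2$. Rank boxes of different points are disjoint and have sides of length at least $1/n$. The cells contained in a rank box therefore cover at least the proportion $1-2d/n$ of it. Hence $(1-2d/n)T_\infty\le T(z)\le T_\infty$, where $T_\infty=\frac1n\sum_{\bx}\|\sum_{k:\bX_k=\bx}z_k\|\le1$. So $T(z)$ differs by at most $2d/n$ from its value at $N=n^2$.
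\end{proof}

For a bounded Borel map $h$ from $\R^d$ to a separable Banach space put
\[
\osc(h)=\frac1n\sum_Q\inf_c\sum_kw_{kQ}\|h(\bX_k)-c\|.
\]
Two applications of the triangle inequality in each cell give
\begin{equation}\label{eq:osc}
0\le\bar m_n-T(m)\le2\osc(m).
\end{equation}

\begin{lem}\label{lem:local}
Let $h$ be as above and let $f$ be a continuous map from $\I^d$ to the same space. Then almost surely
\begin{equation}\label{eq:local}
\limsup_{n,N\to\infty}\frac1n\sum_{k,Q}w_{kQ}\sup_{\bu\in Q}\|h(\bX_k)-f(\bu)\|\le\E\|h(\bX)-f(\bU)\|.
\end{equation}
The right-hand side can be made arbitrarily small by the choice of $f$. Consequently, almost surely $\osc(h)\to0$ and $3T(m)\to\zeta^1(A)$ as $n,N\to\infty$.
\end{lem}
\begin{proof}
Every point of the cell containing $\bF_n^{\br}(\bX_k)$ lies within $1/N+\max_j\sup|F_{n,j}-F_j|$ of $\bF^{\br}(\bX_k)$. By the Glivenko--Cantelli theorem and uniform continuity, the average in \eqref{eq:local} is thus at most
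\[
\frac1n\sum_k\int_{\I^d}\|h(\bX_k)-f(\bF^{\br}(\bX_k))\|\,d\lambda^d(\br)+o(1).
\]
The strong law of large numbers gives \eqref{eq:local}. Since $h(\bX)$ is a function of $\bU$ and continuous maps are dense in the vector-valued space $L^1(\mu_{A^d})$, the second claim follows. For the last claim use a sequence of maps $f$, inequality \eqref{eq:osc}, and $3\bar m_n\to\zeta^1(A)$.
\end{proof}

\section{A necessary and sufficient condition for consistency}

Partition the $j$-th axis into the singletons given by the atoms of $F_j$ and the sets of non-atoms on which $\lceil NF_j\rceil$ is constant. Let $\mathcal P_N$ be the product of these partitions. For a Borel set $B\subseteq\R^d$ define
\[
\kappa_{n,N}(B)=\sum_{P\in\mathcal P_N}\min\Big\{\PP(\bX\in P\cap B),\frac1n\Big\}.
\]
For continuous margins $\kappa_{n,N}(S)$ is the sum in \eqref{eq:intro}. The set function $\kappa_{n,N}$ is monotone, subadditive and bounded by $\PP(\bX\in\cdot\,)$. Each of the sets of non-atoms has probability at most $1/N$, so $\kappa_{n,N}=\kappa_{n,n}$ for $N\ge n$.

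We need an empirical counterpart of $\kappa_{n,N}$. Call the $j$-th coordinate of $\bx$ \emph{free} if $x_j$ is not an atom of $F_j$. Almost surely no ties occur in free coordinates of the sample. The \emph{pattern} of $\bx$ records which coordinates are free and the values of the others, so there are countably many patterns. With $\bar N=\min\{N,n\}$, let the label $a(\bx)$ consist of the pattern and the numbers $a_j=\lceil\bar NF_j(x_j)\rceil$ for the free $j$. Define $b(\bx)$ in the same way with $b_j=\lceil\bar NF_{n,j}(x_j)\rceil$. The indices $k\le n$ with $\bX_k\in B$ split into \emph{groups} according to the value of $b(\bX_k)$. Let $\hat\kappa_{n,N}(B)$ be the number of groups divided by $n$.

The two labels of an observation may be far apart. The next proof uses only that both are monotone.

\begin{lem}\label{lem:count}
Fix a Borel set $B$. With probability $1$, along every sequence of pairs $(n,N)$ with $n\to\infty$ we have $\kappa_{n,N}(B)\to0$ if and only if $\hat\kappa_{n,N}(B)\to0$.
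\end{lem}
\begin{proof}
We may assume $N\le n$. Let $\kappa^*$ be the number of distinct labels $a(\bX_k)$ with $\bX_k\in B$, divided by $n$. For $q\in\I$ we have $\frac12\min\{nq,1\}\le1-(1-q)^n\le\min\{nq,1\}$, and therefore $\frac12\kappa_{n,N}(B)\le\E\kappa^*\le\kappa_{n,N}(B)$. By McDiarmid's inequality, $\max_{N\le n}|\kappa^*-\E\kappa^*|\to0$ a.s. It remains to compare $\kappa^*$ with $\hat\kappa_{n,N}(B)$.

Fix $\ell\in\mathbb N$ and $j$, and consider the observations whose $j$-th coordinate is free. Both $a_j$ and $b_j$ are non-decreasing functions of this coordinate, almost surely with values in $\{1,\ldots,N\}$. Hence fewer than $2N$ pairs $(a_j,b_j)$ occur. Call a value of $a_j$ \emph{heavy} if it occurs with more than $\ell$ values of $b_j$, and vice versa. There are at most $2N/\ell$ heavy values of either kind.

Each value of $b_j$ is taken at most $2n/N$ times, so the proportion of observations with heavy $b_j$ is at most $4/\ell$. Let $c_i$ be the number of observations with $a_j=i$. The proportion with heavy $a_j$ is at most
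\[
Z=\frac1n\max_{\#J\le2N/\ell}\ \sum_{i\in J}c_i\le\frac1n\Big(\frac{2N}\ell\sum_ic_i^2\Big)^{1/2}.
\]
Each $c_i$ is binomial with success probability at most $1/N$. Thus $\E\sum_ic_i^2\le n+n^2/N\le2n^2/N$ and $\E Z\le2/\sqrt\ell$. By McDiarmid's inequality, almost surely $Z\le3/\sqrt\ell$ for all large $n$ and all $N\le n$.

A label $a$ without heavy entries occurs with at most $\ell^d$ labels $b$, and vice versa. Almost surely, for every $\ell$, all large $n$ and all $N\le n$, we therefore have
\[
\hat\kappa_{n,N}(B)\le\ell^d\kappa^*+\frac{3d}{\sqrt\ell},\qquad
\kappa^*\le\ell^d\hat\kappa_{n,N}(B)+\frac{4d}\ell .
\]
Let first $n\to\infty$ and then $\ell\to\infty$.
\end{proof}

Call two groups \emph{neighbours} if they have the same pattern and their entries $b_j$ differ by at most one for every free $j$. A group has at most $3^d$ neighbours, itself included.

\begin{lem}\label{lem:geom}
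Almost surely the following holds for all $n,N$ and $B$. If members of two groups with the same pattern have positive weight in a common cell, then the groups are neighbours. Moreover, $\sigma_{n,N}(B)\le2^d\hat\kappa_{n,N}(B)^{1/2}$.
\end{lem}
\begin{proof}
In a free coordinate the side of a rank box has length $1/n$. If $N\le n$, it lies in $(\frac{b_j-2}N,\frac{b_j}N]$. If $N>n$, then $b_j$ is the rank, and an interval of length $1/N$ meets the sides of at most two consecutive ranks. This proves the first claim.

The weight $w_{kQ}$ is a product of $d$ one-dimensional proportions. Within a group $\Gamma$, the $j$-th sides of the rank boxes either coincide or all lie in two fixed intervals of the grid. Hence $\sum_Q\max_{k\in\Gamma}w_{kQ}\le2^d$, and so $n\sigma_{n,N}(B)\le2^d\sum_\Gamma(\#\Gamma)^{1/2}$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

The following strict form of Jensen's inequality shows that sparsely occupied cells create a positive bias.

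\begin{lem}\label{lem:gap}
Up to a $\PP^{\bX}$-null set, $S$ is covered by countably many Borel sets $B$, for each of which there is an $\eta\in(0,1)$ with the following property. If $\bx_1,\ldots,\bx_M\in B$, if $Y_k\sim K(\bx_k,\cdot)$ are independent, and if $w_k\ge0$, then
\[
\E\Big\|\sum_{k=1}^Mw_kg(Y_k)\Big\|\ge\Big\|\sum_{k=1}^Mw_km(\bx_k)\Big\|+2\eta^{M+2}\sum_{k=1}^Mw_k .
\]
\end{lem}
\begin{proof}
Take a rational $\eta\in(0,1)$ and a closed interval $I\subseteq\I$ with rational endpoints and length at least $\eta$. Let $B(I,\eta)$ be the set of all $\bx$ such that $K(\bx,\cdot)$ gives mass at least $\eta$ to each of the sets
\[
\{y:g(y)\ge\eta\text{ on }I\},\qquad\{y:g(y)\le-\eta\text{ on }I\}.
\]
Suppose that all $\bx_k$ lie in $B(I,\eta)$, and put $Z=\sum_kw_kg(Y_k)(v)$. We have $\E|Z|-|\E Z|=2\min\{\E Z^+,\E Z^-\}$. For $v\in I$ both $\E Z^+$ and $\E Z^-$ are at least $\eta^{M+1}\sum_kw_k$. Integration over $v$ gives the inequality.

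It remains to show that these sets cover $S$. Let $q$ be rational. The event $G(Y-)=G(Y)=G(q)$ implies $V=G(q)$ and is therefore null. Outside it, $g(Y)$ is continuous at $G(q)$, with value $1-G(q)$ if $Y\le q$ and $-G(q)$ otherwise. Hence for almost every $\bx\in S$ there is a rational $q$ such that $K(\bx,(-\infty,q])$ and $G(q)$ both lie in $(0,1)$ and this continuity statement holds $K(\bx,\cdot)$-almost surely. Then $\bx\in B(I,\eta)$ for a sufficiently short interval $I$ around $G(q)$ and sufficiently small $\eta$.
\end{proof}

We can now prove the main result. Its exceptional null set does not depend on the resolutions, so they may be chosen from the data in any way. Condition (b) is void if $N(n)\to\infty$.

\begin{thm}\label{thm:main}
Let $(\bX,Y)$ be an arbitrary random vector with multilinear copula $A$. With probability $1$, simultaneously for all sequences $N(n)$ of positive integers, $\hz_{n,N(n)}\to\zeta^1(A)$ holds if and only if both of the following conditions hold:
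\begin{enumerate}
\item[(a)] $\kappa_{n,N(n)}(S)\to0$;
\item[(b)] $\zeta^1(\CB_N(A))=\zeta^1(A)$ for every $N$ that occurs infinitely often in the sequence.
\end{enumerate}
The same is true when $n$ runs through a subsequence. For a deterministic sequence, (a) and (b) together are also equivalent to convergence in probability.
\end{thm}
\begin{proof}
We use the preceding lemmata for countably many sets and maps, none of which depends on the resolutions, and work on the intersection of the corresponding events. Every subsequence has a further subsequence along which $N$ is constant or tends to infinity, so it suffices to treat these two cases.

\emph{Constant $N$.} By the Glivenko--Cantelli theorem and the strong law, $\mu_{\hat A_n}\to\mu_A$ weakly almost surely. Since $\zeta^1(\CB_N(C))$ is a continuous function of the $\mu_C$-masses of the $N^\rho$ cubes, $\hz_{n,N}\to\zeta^1(\CB_N(A))$. Condition (a) holds by dominated convergence, so the claim follows.

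From now on let $n,N\to\infty$. Lemmas \ref{lem:rep}--\ref{lem:local} and Jensen's inequality give
\begin{equation}\label{eq:J}
\hz_{n,N}-\zeta^1(A)=3J+o(1),\qquad J:=\E'T(g)-T(m)\ge0 .
\end{equation}

\emph{Sufficiency.} If (a) holds, then by Lemmas \ref{lem:noise}, \ref{lem:count} and \ref{lem:geom}
\begin{equation}\label{eq:suff}
J\le\E'T(g-m)\le2^{d-1}\hat\kappa_{n,N}(S)^{1/2}\to0 .
\end{equation}

\emph{Necessity.} Suppose that (a) fails. Finitely many of the sets in Lemma \ref{lem:gap} cover $S$ up to arbitrarily small probability. By subadditivity, $\kappa_{n,N}(B)\not\to0$ for one such set $B$, with constant $\eta$, say. By Lemma \ref{lem:count} we may pass to a subsequence along which $\hat\kappa_{n,N}(B)\ge\delta>0$.

Let the \emph{type} of $\bx$ consist of its pattern and of whether $\bx\in B$. A \emph{block} consists of a cell $Q$ and all indices of one type with $w_{kQ}>0$. Define $T^*$ like $T$, but with the outer sum running over blocks instead of cells. Then $T^*\ge T$. Select a block of largest weight in each cell, and let $n\iota$ be the total weight of the other blocks. Since $\|g_k\|\le\frac12$, the triangle inequality gives
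\[
T(g)\ge T^*(g)-\iota .
\]
Let $h(\bx)$ be the unit vector of the sequence space $\ell^1$ indexed by the type of $\bx$. Any point of $\ell^1$ has distance less than $1$ from at most one of these unit vectors. Hence $\iota\le\osc(h)$, and $\iota\to0$ by Lemma \ref{lem:local}.

Consider the groups belonging to $B$, of which there are at least $\delta n$. Put $M_0=\lceil2\cdot3^d/\delta\rceil$ and $M=3^dM_0$. At most $n/M_0$ groups have more than $M_0$ members, so at most $\delta n/2$ groups have such a neighbour. The remaining groups contain at least $\delta n/2$ indices. By Lemma \ref{lem:geom}, every block containing one of these indices has at most $M$ members, all with $\bX_k\in B$. The total weight of these blocks is at least $\delta n/2$. Applying Lemma \ref{lem:gap} to them and Jensen's inequality to all other blocks yields
\[
\E'T^*(g)\ge T^*(m)+\delta\eta^{M+2}\ge T(m)+\delta\eta^{M+2}.
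\]
Thus $\liminf J\ge\delta\eta^{M+2}>0$ along the subsequence, and by \eqref{eq:J} convergence fails.

Finally, under convergence in probability every subsequence has a further subsequence converging almost surely. Conditions (a) and (b) hold along the latter, and hence for the whole sequence.
\end{proof}

For continuous margins put $\nu=\PP(\bU\in\cdot\,,\bX\in S)$, the measure appearing in \eqref{eq:intro}. The critical exponent is determined by the dimension of $\nu$. We write $B_r(\bu)$ for the closed ball in the maximum norm.

\begin{cor}\label{cor:dim}
Suppose that the margins are continuous and that $N\to\infty$.
\begin{enumerate}
\item If $Y$ is a function of $\bX$, then $\hz_{n,N}$ is strongly consistent, however fast $N$ grows.
\item If $\nu$ has a non-zero absolutely continuous part, then $\hz_{n,N}$ is consistent if and only if $N^d/n\to0$. This applies whenever $A^d$ has a density and $Y$ is not a function of $\bX$.
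\item If $\nu\ne0$ and $\lim_{r\to0}\log\nu(B_r(\bu))/\log r=\gamma$ for $\nu$-a.e.\ $\bu$, then the choice $N=\lfloor n^s\rfloor$ is consistent for $s<1/\gamma$ and inconsistent for $s>1/\gamma$.
\end{enumerate}
\end{cor}
\begin{proof}
In the first case $\nu=0$. In the second, $\nu\ge c\lambda^d$ on a set $E$ with $\lambda^d(E)>0$ for some $c>0$. Then $\lambda^d(E)\min\{c,N^d/n\}\le\kappa_{n,N}(S)\le N^d/n$.

In the third case let $\varepsilon>0$ be small. Egorov's theorem gives a set $E$ with $\nu(E^c)<\varepsilon$ such that $N^{-\gamma-\varepsilon}\le\nu(B_{1/N}(\bu))\le N^{-\gamma+\varepsilon}$ for all $\bu\in E$ and all large $N$. This ball contains the cell of $\bu$ and meets only adjacent cells. So at most $3^dN^{\gamma+\varepsilon}$ cells meet $E$, and each of them has mass at most $N^{-\gamma+\varepsilon}$. Hence $\kappa_{n,N}(S)\le\varepsilon+3^dN^{\gamma+\varepsilon}/n$, while $\kappa_{n,N}(S)\ge\nu(E)$ as soon as $N^{\gamma-\varepsilon}\ge n$.
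\end{proof}

\section{Strong consistency on the full range}

For $d\ge2$, convergence in $D_1$ also involves the transformation $\Psi$, and the linkage operation built from it is discontinuous for the uniform metric \cite[Theorem 3.9]{GJT}. We get around this by induction on the coordinates. Identity \eqref{eq:KR} below is the idea behind the Knothe--Rosenblatt distance of \cite{BPP}; see \cite{BBBW} for a related consistency result on deterministic grids. Put $X_{d+1}=Y$, and let $\kappa^{(j)}_{n,N}$ be the quantity $\kappa_{n,N}(S)$ for the predictor $(X_1,\ldots,X_j)$ and the response $X_{j+1}$.

\begin{prop}\label{prop:D1}
With probability $1$, for every sequence $N=N(n)\to\infty$,
\[
\max_{j\le d}D_1(\hat A_{n,N}^{j+1},A^{j+1})\to0\quad\Longleftrightarrow\quad\max_{j\le d}\kappa^{(j)}_{n,N}\to0 .
\]
\end{prop}
\begin{proof}
Write $\hat A=\hat A_{n,N}$. The marginals $A^{j+1}$ and $\hat A^{j+1}$ are the multilinear copula and the empirical checkerboard of the first $j+1$ coordinates. Since $\zeta^1$ is $D_1$-continuous, necessity follows from Theorem \ref{thm:main}.

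For sufficiency we use induction on $d$. The first components of $\Psi_{\hat A}$ and $\Psi_A$ agree. For $1\le j<d$, integrating first over $t_{j+1}$ and passing from quantile functions to distribution functions gives
\begin{equation}\label{eq:KR}
\int_{\I^d}|(\Psi_{\hat A})_{j+1}-(\Psi_A)_{j+1}|\,d\lambda^d=D_1(\hat A^{j+1},A^{j+1}).
\end{equation}
So $\Psi_{\hat A}\to\Psi_A$ in measure, trivially for $d=1$ and by the induction hypothesis otherwise. For continuous $f:\I^d\to L^1$ we have
\[
D_1(\hat A,A)\le\int\|\theta_{\hat A}-f\|\,d\mu_{\hat A^d}+\int\|f\circ\Psi_{\hat A}-f\circ\Psi_A\|\,d\lambda^d+\E\|f(\bU)-m(\bX)\|.
\]
The second term tends to $0$. By Lemma \ref{lem:rep}, the first is at most $\Delta_n+\frac1{2N}+T(g-m)$ plus the average in \eqref{eq:local} with $h=m$. By \eqref{eq:suff} and Lemma \ref{lem:noise}, $T(g-m)\to0$. Therefore $\limsup D_1(\hat A,A)\le2\E\|f(\bU)-m(\bX)\|$, which tends to $0$ along a suitable fixed sequence of maps $f$.
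\end{proof}

\begin{lem}\label{lem:max}
Every copula $C$ satisfies $\zeta^1(\CB_N(C))\le1-\frac1{2N}$.
\end{lem}
\begin{proof}
For $N=1$ the left-hand side is $0$, so let $N\ge2$. The conditional laws of $\CB_N(C)$ are mixtures of the uniform laws on the intervals $(\frac{i-1}N,\frac iN]$, and each mixing weight has mean $1/N$. By convexity,
\[
\zeta^1(\CB_N(C))\le\frac3N\sum_{i=1}^N\int_0^1\Big|\frac{i-1+t}N-t\Big|\,dt=\frac3N\sum_{i=1}^N\frac{(i-1)^2+(N-i)^2}{2N(N-1)}=1-\frac1{2N}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:univ}
For a sequence $N=N(n)$ of positive integers the following are equivalent:
\begin{enumerate}
\item $N\to\infty$ and $N^d/n\to0$.
\item $D_1(\hat A_{n,N},A)\to0$ almost surely for every random vector $(\bX,Y)$.
\item $\hz_{n,N}\to\zeta^1(A)$ almost surely for every random vector $(\bX,Y)$.
\item $\hz_{n,N}\to\zeta^1(A)$ in probability for every $(\bX,Y)$ with continuous margins.
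\end{enumerate}
For $N=\lfloor n^s\rfloor$ with $s\ge0$ these statements hold if and only if $0<s<\frac1d$.
\end{thm}
\begin{proof}
Assume (1) and let $\varepsilon>0$. Choose $p$ such that, in each coordinate, all atoms except the $p$ largest have total probability below $\varepsilon$. Then $\kappa^{(j)}_{n,N}\le d\varepsilon+(N+p)^d/n$ for all $j$, so Proposition \ref{prop:D1} gives (2). Clearly (2) implies (3), and (3) implies (4).

Assume (4). Taking $Y=X_1$, Lemma \ref{lem:max} forces $N\to\infty$. For $A=\Pi_\rho$ we have $\kappa_{n,N}(S)=\min\{1,N^d/n\}$, so Theorem \ref{thm:main} forces $N^d/n\to0$.
\end{proof}

\begin{remk}
The proof gives (2) and (3) for every random resolution that satisfies (1) almost surely. By (2), the plug-in estimator of every $D_1$-continuous functional is strongly consistent. For continuous margins this includes the coefficient of Azadkia and Chatterjee, see \cite[Proposition 4.4 and Remark 5.2]{GJT}.
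\end{remk}

For $d\ge2$ and absolutely continuous $A^d$ the estimator still converges at $s=\frac1d$, but to another limit. For a distribution function $H$ on $\I$, let $\Phi_l(H)$ be the expected $L^1$-distance between the identity and the empirical distribution function of $l$ independent draws from $H$.

\begin{thm}\label{thm:poisson}
Suppose that the margins are continuous and that $A^d$ has density $\varphi$. If $N=o(n/\log n)$ and $n/N^d\to\tau\in[0,\infty)$, then almost surely
\[
\hz_{n,N}\to3\int_{\I^d}\sum_{l=0}^\infty e^{-\tau\varphi(\bu)}\frac{(\tau\varphi(\bu))^l}{l!}\,\Phi_{l+1}\big(K_A(\bu,[0,\cdot\,])\big)\,d\mu_{A^d}(\bu).
\]
For $\tau=0$ the limit is $1$, whatever the dependence of $Y$ on $\bX$.
\end{thm}

The proof is in Appendix \ref{app}. We close the section with question (T). If $Y$ has atoms, $\zeta^1(A)$ need not reach $1$ under complete dependence. It was proposed in \cite[Section 7]{GJT} to divide by $\zeta^1(C_Y)$, where $C_Y$ is the bilinear copula of $(Y,Y)$. This restores all five properties required there.

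\begin{cor}\label{cor:ties}
Let $Y$ be non-constant. Then $\zeta^1_*=\zeta^1(A)/\zeta^1(C_Y)$ is well defined and lies in $[0,1]$. It equals $0$ if and only if $\bX$ and $Y$ are independent, and $1$ if and only if $Y$ is a function of $\bX$. It is invariant under strictly monotone transformations of the coordinates, and does not decrease when predictors are added. If $N\to\infty$ and $N^d/n\to0$, the quotient of the checkerboard estimators for $(\bX,Y)$ and $(Y,Y)$ converges to $\zeta^1_*$ almost surely.
\end{cor}
\begin{proof}
By Lemma \ref{lem:rep}, $\zeta^1(A)=3\E\|\E(g(Y)\mid\bX)\|$ and $\zeta^1(C_Y)=3\E\|g(Y)\|$. The former vanishes if and only if $V$, or equivalently $Y$, is independent of $\bX$. In particular $\zeta^1(C_Y)>0$. Jensen's inequality gives $\zeta^1_*\le1$ and the monotonicity in the predictors. If $\PP(\bX\in S)=0$, then $m(\bX)=g(Y)$ and $\zeta^1_*=1$. Otherwise Lemma \ref{lem:gap} with $M=1$ gives $\zeta^1_*<1$. Strictly monotone transformations preserve the $\sigma$-field of $\bX$, and either preserve $g(Y)$ or replace it by $v\mapsto-g(Y)(1-v)$. The last claim follows from Theorem \ref{thm:univ}.
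\end{proof}

\section{The choice of the resolution}

For $0<\alpha\le1$ and $L\ge1$ let $\mathcal H(\alpha,L)$ be the class of copulas $A$ with
\[
\|\theta_A(\bu)-\theta_A(\bu')\|\le L|\bu-\bu'|^\alpha
\]
for all $\bu,\bu'$ in a set of full $\mu_{A^d}$-measure. No density is required. The class contains $\Pi_\rho$ and the copulas with $Y=X_1$. In statements about this class the margins are continuous, so we may assume $(\bX,Y)\sim A$.

\begin{lem}\label{lem:upper}
For $A\in\mathcal H(\alpha,L)$ and all $n,N$,
\[
\E|\hz_{n,N}-\zeta^1(A)|\le\frac32\E\sigma_{n,N}+6L\Big(\frac dN\Big)^\alpha+\frac3{2N}+\frac7{\sqrt n}.
\]
\end{lem}
\begin{proof}
By \eqref{eq:rep} and \eqref{eq:osc},
\[
\tfrac13|\hz_{n,N}-\zeta^1(A)|\le\Delta_n+\tfrac1{2N}+T(g-m)+2\osc(m)+|\bar m_n-\E\bar m_n|.
\]
The last term has mean at most $1/(4\sqrt n)$. In view of Lemma \ref{lem:noise}, it remains to bound $\osc(m)$. Consider the observations whose rank box has a $j$-th side meeting $(\frac{i-1}N,\frac iN]$, and let $\ell_{ji}$ be the length of the interval spanned by their values $X_{kj}$. For fixed $j$ these intervals have disjoint interiors, so $\sum_i\ell_{ji}\le1$. In the cell with indices $(i_1,\ldots,i_d)$, any two points of positive weight are at distance at most $\sum_j\ell_{ji_j}$. Since $\hat A_{n,N}$ has uniform margins, the mean of this bound with respect to the weights $n_Q/n$ is at most $d/N$. By concavity, $\osc(m)\le L(d/N)^\alpha$.
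\end{proof}

The resulting bound is of the right order at every resolution $N\le n$.

\begin{thm}\label{thm:rate}
For $1\le N\le n$ we have
\[
\sup_{A\in\mathcal H(\alpha,L)}\E|\hz_{n,N}-\zeta^1(A)|\asymp\min\Big\{1,\ N^{-\alpha}+\sqrt{N^d/n}\Big\},
\]
where $\asymp$ means that the quotient of the two sides lies between positive constants depending only on $d,\alpha,L$.
\end{thm}

The upper bound follows from Lemma \ref{lem:upper} and \eqref{eq:sigma}. The lower bound is proved in Appendix \ref{app}.

\begin{remk}
For $N=\lfloor n^s\rfloor$ with $0<s<\frac1d$ the worst-case error has order $n^{-\min\{\alpha s,(1-ds)/2\}}$. The unique best exponent is $s=\frac1{d+2\alpha}$, with error $n^{-\alpha/(d+2\alpha)}$. For $d=\alpha=1$ this agrees with the upper bound $n^{-1/3}$ of \cite{AW}. For Lipschitz kernels the conjectured choice $s=\frac1{d+1}$ gives only $n^{-1/(2d+2)}$, whereas $s=\frac1{d+2}$ gives $n^{-1/(d+2)}$.
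\end{remk}

The moment matching method of \cite{LNS} shows that no other estimator has a better exponent of convergence; see Appendix \ref{app}.

\begin{prop}\label{prop:minimax}
For every $\delta>0$ there is a $c>0$ such that, for all large $n$, every estimator of $\zeta^1(A)$ has worst-case mean absolute error at least $c\,n^{-\alpha/(d+2\alpha)-\delta}$ on $\mathcal H(\alpha,L)$.
\end{prop}

Since no fixed $s$ suits all degrees of smoothness, we let the data choose. The estimator exceeds $\zeta^1(A)$ by little more than an observable quantity, so one can maximize a penalized estimate, as Laurent and Massart \cite{LM} do for quadratic functionals. Put $p_N=\frac32(\sigma_{n,N}+1/N)$, which depends only on the ranks of the predictors. Let $\hat N$ be the smallest maximizer of
\[
\hz_{n,N}-2p_N\qquad\text{over }1\le N\le n .
\]

\begin{thm}\label{thm:adapt}
Put $t_n=\sqrt{2\log n/n}$. For every random vector $(\bX,Y)$, with probability at least $1-4n^{-3}$,
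\begin{equation}\label{eq:oracle}
|\hz_{n,\hat N}-\zeta^1(A)|\le\min_{N\le n}\big\{|\hz_{n,N}-\zeta^1(A)|+2p_N\big\}+18t_n .
\end{equation}
Moreover, $\hz_{n,\hat N}\to\zeta^1(A)$ almost surely. If $A\in\mathcal H(\alpha,L)$ and, for some $\gamma\in[1,d]$ and all $N$, at most $L_0N^\gamma$ cells have positive $\mu_{A^d}$-mass, then
\[
\E|\hz_{n,\hat N}-\zeta^1(A)|\le C(d,\alpha,L,L_0)\,n^{-\alpha/(\gamma+2\alpha)}.
\]
The condition on the cells always holds with $\gamma=d$ and $L_0=1$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:noise} and the two inequalities of Section 2, outside an event of probability $(n+3)n^{-4}$ we have $\Delta_n\le t_n$, $\bar m_n\le\E\bar m_n+t_n$, and $T(g-m)\le\frac12\sigma_{n,N}+t_n$ for all $N\le n$. Write $x_N=\hz_{n,N}-\zeta^1(A)$. Then \eqref{eq:rep} and $T(m)\le\bar m_n$ give $x_N\le p_N+9t_n$ for all $N\le n$. Put $e=\min_N(2p_N-x_N)=2p_{\hat N}-x_{\hat N}$. We obtain $-x_{\hat N}\le e$ and $x_{\hat N}\le\frac12(e+x_{\hat N})+9t_n$, which proves \eqref{eq:oracle}. Strong consistency follows from the Borel--Cantelli lemma, \eqref{eq:sigma} and Theorem \ref{thm:univ} by inserting $N=\lfloor n^{1/\rho}\rfloor$.

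For the rate insert $N=\lfloor n^{1/(\gamma+2\alpha)}\rfloor$. By Chernoff's bound, outside an event of probability $dNe^{-n/(3N)}$ each value of each $a_j$ is taken at most $2n/N$ times. The corresponding ranks are consecutive, so each value of $a_j$ then occurs with at most three values of $b_j$. Hence $\hat\kappa_{n,N}(\R^d)\le3^dL_0N^\gamma/n$. Since $n/N\ge n^{2\alpha/(1+2\alpha)}$ and $\sigma_{n,N}\le1$, Lemma \ref{lem:geom} yields $\E\sigma_{n,N}\le C\sqrt{N^\gamma/n}$. Take expectations in \eqref{eq:oracle}, using that the error never exceeds $1$, and apply Lemma \ref{lem:upper}.
\end{proof}

\section{Concluding remarks}

For $N\to\infty$, the checkerboard estimator is consistent exactly when the observations whose response is not determined by the predictors occupy $o(n)$ sets of the partition $\mathcal P_N$ on average. By \eqref{eq:J}, it can fail only by overestimating the dependence. The exponent $\frac1{d+1}$ used in practice is consistent for all distributions, but over H\"older classes it is rate-optimal only for $\alpha=\frac12$.

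Two points are not settled here. Proposition \ref{prop:minimax} identifies the minimax exponent but not possible logarithmic factors. Also, for a fixed distribution Proposition \ref{prop:D1} characterizes the joint $D_1$-convergence of all the marginals $\hat A^{j+1}_{n,N}$, and convergence of $\hat A_{n,N}$ alone may hold under a weaker condition.

\appendix
\section{Additional proofs}\label{app}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
Assume $(\bX,Y)\sim A$ and write $\mu=\mu_{A^d}$. As in \cite{LN}, we use a bound that is uniform over a family of partitions. Consider all product grids $\mathcal G$ with $N-1$ cut points per axis taken from $n^{-4}\mathbb Z\cap\I$, and put
\[
T_{\mathcal G}=\frac1n\sum_{P\in\mathcal G}\Big\|\sum_{k:\bX_k\in P}g_k\Big\|.
\]
There are at most $(n^4+1)^{dN}=e^{o(n)}$ grids. By McDiarmid's inequality, $\max_{\mathcal G}|T_{\mathcal G}-\E T_{\mathcal G}|\to0$ a.s.

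Let $\hat{\mathcal G}$ have as its $i$-th cut point on each axis the order statistic of rank $\lfloor in/N\rfloor$, rounded up to $n^{-4}\mathbb Z$. By the Borel--Cantelli lemma, eventually no two observations are within $n^{-4}$ of each other in any coordinate, so rounding moves no observation to another box. At most $dN$ rank boxes meet more than one cell. Hence $|T(g)-T_{\hat{\mathcal G}}|\le dN/n\to0$.

Before rounding, each spacing of the cut points is distributed as a uniform order statistic of rank $n/N+\mathcal O(1)$. By Chernoff's bound, it differs from $1/N$ by more than $\varepsilon/N$ with probability at most $2e^{-c(\varepsilon)n/N}$ for large $n$. Since $n/(N\log n)\to\infty$, almost surely all sides of the boxes of $\hat{\mathcal G}$ have length $(1+o(1))/N$, uniformly. By \eqref{eq:rep} it suffices to find $\lim\E T_{\mathcal G}$ along an arbitrary deterministic sequence of grids with this property.

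Let $P(\bu)$ be the box containing $\bu$, let $c_P$ be the number of observations in $P$, and let $H_P$ be the distribution function of $Y$ given $\bX\in P$. Size-biasing the binomial law gives
\[
\E T_{\mathcal G}=\frac1n\sum_P\E\big(c_P\Phi_{c_P}(H_P)\big)=\int\E\,\Phi_{1+Z_{\bu}}(H_{P(\bu)})\,d\mu(\bu),
\]
where $Z_{\bu}$ is binomial with parameters $n-1$ and $\mu(P(\bu))$. Averages of an integrable function over partitions of vanishing mesh converge to it in mean, as approximation by continuous functions shows. Hence, in $\mu$-measure, $\|H_{P(\bu)}-K_A(\bu,[0,\cdot\,])\|\to0$ and $n\mu(P(\bu))\to\tau\varphi(\bu)$. The quantile coupling shows $|\Phi_l(H)-\Phi_l(H')|\le\|H-H'\|$ for all $l$. The Poisson limit theorem and dominated convergence now give the formula. For $\tau=0$ it reduces to $3\E\|g(Y)\|=3\int_0^12v(1-v)\,dv=1$.
\end{proof}

The two remaining proofs use the same family of copulas. For $M\in\mathbb N$ and $e\in[-1,1]^{\cQ_M}$ put $\varepsilon=M^{-\alpha}/(2d)$ and $\psi_e(\bu)=e_P\prod_j\sin(2\pi Mu_j)$ for $\bu\in P\in\cQ_M$. Let $A_e$ be the copula with density $1+\varepsilon\psi_e(\bu)(1-2v)$. Its predictors are uniform on $\I^d$, and
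\begin{equation}\label{eq:family}
\theta_{A_e}(\bu)(v)=\varepsilon\psi_e(\bu)\,v(1-v),\qquad
\zeta^1(A_e)=\frac\varepsilon2\Big(\frac2\pi\Big)^dM^{-d}\sum_P|e_P|.
\end{equation}
The function $\psi_e$ vanishes on the boundaries of the cubes, so $|\psi_e(\bu)-\psi_e(\bu')|\le2\pi d\,(M|\bu-\bu'|)^\alpha$. Hence $A_e\in\mathcal H(\alpha,1)$.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:rate}]
Denote the supremum by $\mathcal E$ and put $\beta=\min\{1,\sqrt{N^d/n}\}$. The positive constants $c,C$ depend only on $d$ and may change from line to line. Taking $Y=X_1$, Lemma \ref{lem:max} gives $\mathcal E\ge\frac1{2N}$. This settles $n=1$, so let $n\ge2$.

We first show $\mathcal E\ge c\beta$. Let $A=\Pi_\rho$. The $g_k$ are centered, identically distributed, and independent of each other and of the weights. The Marcinkiewicz--Zygmund inequality and Jensen's inequality give
\[
\E'\Big|\sum_kw_{kQ}g_k(v)\Big|\ge c\,\E'\Big(\sum_kw_{kQ}^2g_k(v)^2\Big)^{1/2}\ge c\,s_Q^{1/2}\,\E|g_1(v)|,\qquad s_Q=\sum_kw_{kQ}^2 .
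\]
Thus $\E T(g)\ge c\,\E\sigma_{n,N}$. The ranks in the $d$ coordinates are independent uniform permutations. In one coordinate, the proportions of the $n$ rank intervals lying in a given grid interval sum to $n/N$, and at most $3n/N$ of them are non-zero. Hence $(3N)^{-d}\le\E w_{1Q}^2\le N^{-d}$ and $\E w_{1Q}w_{2Q}\le(2/N^2)^d$. With $\tau=n/N^d$ we obtain $\E s_Q\ge3^{-d}\tau$ and $\E s_Q^2\le\E n_Q^2\le\tau+2^d\tau^2$. By H\"older's inequality,
\[
\E s_Q^{1/2}\ge\frac{(\E s_Q)^{3/2}}{(\E s_Q^2)^{1/2}}\ge\frac{c\,\tau}{\sqrt{1+\tau}},
\]
so that $\E\sigma_{n,N}\ge c\beta$. Now \eqref{eq:rep} gives $\mathcal E\ge c\beta-C/\sqrt n-C/N$. For every $\eta>0$ we have $n^{-1/2}\le\beta N^{-1/2}\le\eta\beta+1/(\eta N)$. Choosing $\eta$ small and using $1/N\le2\mathcal E$ yields $\mathcal E\ge c\beta$.

It remains to show $\mathcal E\ge cN^{-\alpha}$. Take $M=4N$ and let the $e_P$ be independent random signs. Averaging over the signs removes all pairs of observations in different cubes of $\cQ_M$. Since $\sum_Qw_{kQ}w_{lQ}\le1$, we get
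\[
\sum_{Q\in\cQ_N}\E\Big(\sum_kw_{kQ}\psi_e(\bX_k)\Big)^2\le n+n^2M^{-d}.
\]
By the Cauchy--Schwarz inequality and $|\psi_e|\le1$, some choice of signs satisfies $\E T((\psi_e(\bX_k))_k)\le\beta+2^{-d}$. For this $A_e$, relations \eqref{eq:rep} and \eqref{eq:family} and Lemma \ref{lem:noise} give $\E\hz_{n,N}\le\frac\varepsilon22^{-d}+C(\beta+1/N)$. On the other hand, $\zeta^1(A_e)=\frac\varepsilon2(2/\pi)^d$. As $2/\pi>1/2$, we conclude that $\mathcal E\ge cN^{-\alpha}-C(\beta+1/N)\ge cN^{-\alpha}-C\mathcal E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:minimax}]
Take $M=\lceil n^{\delta+1/(d+2\alpha)}\rceil$, so that $x=n\varepsilon^2M^{-d}\le n^{-\delta}$. Fix $r\in\mathbb N$ so large that $M^dx^{(r+1)/2}\to0$. Since $|t|$ is not a polynomial, the Hahn--Banach theorem provides probability measures $\nu_0,\nu_1$ on $[-1,1]$ with the same first $r$ moments and different first absolute moments. Under hypothesis $i\in\{0,1\}$, draw the $e_P$ independently from $\nu_i$ and then sample from $A_e$.

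Given the predictors, the responses belonging to different cubes are independent. The $c_P$ responses belonging to $P$ have joint density $\int\prod_k(1+\varepsilon ts_k(1-2y_k))\,d\nu_i(t)$ with numbers $|s_k|\le1$. Products of the functions $1-2y_k$ over different index sets are orthogonal and have $L^2$-norm at most one. The squared $L^2$-distance of the two densities is therefore at most $4\sum_{l>r}\binom{c_P}l\varepsilon^{2l}$. Its expectation is at most $4\sum_{l>r}x^l/l!\le4x^{r+1}$. Summing over the cubes, the total variation distance between the two laws of the sample is at most $M^dx^{(r+1)/2}$, which tends to $0$.

By \eqref{eq:family}, $\zeta^1(A_e)/\varepsilon$ converges in probability to two different constants under the two hypotheses. Estimators with worst-case error $o(\varepsilon)$ along a subsequence would thus distinguish the hypotheses with error probabilities tending to $0$, which is impossible. Finally, $\varepsilon\ge c\,n^{-\alpha/(d+2\alpha)-\delta}$.
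\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ALFT} J.~Ansari, P.~B. Langthaler, S.~Fuchs, W.~Trutschnig. Quantifying and estimating dependence via sensitivity of conditional distributions. \emph{Bernoulli} 32 (2026).
\bibitem{AW} J.~Ansari, J.~Wiesel. Dependence measures via adapted optimal transport: stability and rates of convergence. arXiv:2606.07354 (2026).
\bibitem{AC} M.~Azadkia, S.~Chatterjee. A simple measure of conditional dependence. \emph{Ann. Statist.} 49 (2021), 3070--3102.
\bibitem{BBBW} J.~Backhoff, D.~Bartl, M.~Beiglb\"ock, J.~Wiesel. Estimating processes in adapted Wasserstein distance. \emph{Ann. Appl. Probab.} 32 (2022), 529--550.
\bibitem{BPP} M.~Beiglb\"ock, G.~Pammer, A.~Posch. The Knothe--Rosenblatt distance and its induced topology. arXiv:2312.16515.
\bibitem{Ch} S.~Chatterjee. A new coefficient of correlation. \emph{J. Amer. Statist. Assoc.} 116 (2021), 2009--2022.
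\bibitem{GNR} C.~Genest, J.~G. Ne\v{s}lehov\'a, B.~R\'emillard. Asymptotic behavior of the empirical multilinear copula process under broad conditions. \emph{J. Multivariate Anal.} 159 (2017), 82--110.
\bibitem{GJT} F.~Griessenberger, R.~R. Junker, W.~Trutschnig. On a multivariate copula-based dependence measure and its estimation. \emph{Electron. J. Stat.} 16 (2022), 2206--2251. arXiv:2109.12883.
\bibitem{GKKW} L.~Gy\"orfi, M.~Kohler, A.~Krzy\.zak, H.~Walk. \emph{A Distribution-Free Theory of Nonparametric Regression}. Springer, 2002.
\bibitem{JGT} R.~R. Junker, F.~Griessenberger, W.~Trutschnig. Estimating scale-invariant directed dependence of bivariate distributions. \emph{Comput. Statist. Data Anal.} 153 (2021), 107058.
\bibitem{LM} B.~Laurent, P.~Massart. Adaptive estimation of a quadratic functional by model selection. \emph{Ann. Statist.} 28 (2000), 1302--1338.
\bibitem{LNS} O.~Lepski, A.~Nemirovski, V.~Spokoiny. On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} 113 (1999), 221--253.
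\bibitem{LN} G.~Lugosi, A.~Nobel. Consistency of data-driven histogram methods for density estimation and classification. \emph{Ann. Statist.} 24 (1996), 687--706.
\bibitem{Ma} P.~Massart. The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Ann. Probab.} 18 (1990), 1269--1283.
\bibitem{McD} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics 1989}, Cambridge University Press, 148--188.
\bibitem{No} A.~Nobel. Histogram regression estimation using data-dependent partitions. \emph{Ann. Statist.} 24 (1996), 1084--1105.
\bibitem{Ru} L.~R\"uschendorf. On the distributional transform, Sklar's theorem, and the empirical copula process. \emph{J. Statist. Plann. Inference} 139 (2009), 3921--3927.
\bibitem{ST} K.~Sch\"arer, W.~Trutschnig. Estimating conditional distributions via Sklar's theorem and empirical checkerboard approximations, with consequences to nonparametric regression. arXiv:2602.01144 (2026).
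\bibitem{T11} W.~Trutschnig. On a strong metric on the space of copulas and its induced dependence measure. \emph{J. Math. Anal. Appl.} 384 (2011), 690--705.
\end{thebibliography}

\end{document}
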